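\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Strictly positive measures from URED norms on $C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Avil\'{e}s and Troyanski that $C(K)$ can be renormed to be uniformly rotund in every direction (URED) exactly when the compact space $K$ carries a strictly positive measure. The measure is obtained directly from a sequence of norming functionals.
\end{abstract}

\maketitle

\section{Introduction}

A recurring question in renorming theory is how the geometric properties that can be achieved by equivalent norms on $C(K)$ reflect the structure of $K$. Here $K$ is a nonempty compact Hausdorff space and $C(K)$ is the space of real continuous functions on $K$ with the supremum norm $\|\cdot\|_\infty$. The most basic of these properties is rotundity, the absence of nontrivial segments in the unit sphere. Some spaces $C(K)$ have an equivalent rotund norm and others do not; see Dashiell and Lindenstrauss \cite{DasLin} and Haydon \cite{Haydon}. A classical source of such norms is a \emph{strictly positive measure}, by which we mean a finite positive Borel measure $\mu$ on $K$ that vanishes on no nonempty open set. It gives the equivalent norm
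\begin{equation}\label{munorm}
\|f\|_\mu=\Big(\|f\|_\infty^2+\int_K f^2\,d\mu\Big)^{1/2}.
\end{equation}
The connection between strictly positive measures and rotund norms of this kind is discussed by Herer \cite{Herer}. In fact, the norm \eqref{munorm} satisfies the following stronger condition, for which \cite{DJS} and \cite{DGZ} are general references.

\begin{defn}\label{defURED}
The norm of a normed space $X$ is \emph{uniformly rotund in every direction} (URED) if $\|x_n-y_n\|\to0$ for all sequences $(x_n)$, $(y_n)$ of unit vectors such that $\|(x_n+y_n)/2\|\to1$ and all the differences $x_n-y_n$ are scalar multiples of a single vector $z\in X$.
\end{defn}

The purpose of this note is to give an elementary proof of the following result.

\begin{thm}[Avil\'{e}s and Troyanski \cite{AT}]\label{main}
Let $K$ be a compact Hausdorff space. These two conditions are equivalent:
\begin{enumerate}
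\item There is an equivalent URED norm on $C(K)$.
\item There is a strictly positive measure on $K$.
\end{enumerate}
\end{thm}

Rycht\'{a}\v{r} \cite{Rychtar} had earlier derived (2) from the stronger hypothesis that $C(K)$ has an equivalent pointwise uniformly rotund norm. The proof of $(1)\Rightarrow(2)$ in \cite{AT}, which is the only one we know of, has three parts. It extends Troyanski's martingale characterization of URED renormability \cite[Theorem IV.6.1]{DGZ} beyond Walsh--Paley martingales. It then builds bounded $C(K)$-valued martingales out of families of open sets with small intersection numbers. Finally, it obtains the existence of the measure from the Galvin--Prikry version \cite{GalPri} of Kelley's criterion. None of these three steps is needed here. We use only the Hahn--Banach theorem, the Riesz representation theorem and Urysohn's lemma, and we get a formula for the measure.

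Two ideas in our argument come from earlier work. The first is from the proof by Day, James and Swaminathan \cite{DJS} that $c_0(\Gamma)$ has no equivalent URED norm when $\Gamma$ is uncountable: take a sequence that maximizes the new norm over the old unit ball, and perturb it at a coordinate where all its terms vanish. The second is the perturbation $(1-f)g\pm f$, with $0\le f\le 1$, which stays in the unit ball of $C(K)$ if $g$ belongs to it. This appears inside the martingale construction of \cite{AT}. In $C(K)$ the terms of a maximizing sequence need not vanish anywhere. Our observation is that it suffices to perturb them on an open set where their \emph{norming functionals} vanish. So no such nonempty open set exists, and this yields a strictly positive measure.

Let us first recall the standard proof of $(2)\Rightarrow(1)$. Let $\mu$ be strictly positive, and let $(x_n)$, $(y_n)$ be as in Definition~\ref{defURED} for the norm \eqref{munorm}. Write $x_n-y_n=r_nz$, where we may assume $z\neq0$. The parallelogram law in $L_2(\mu)$ and the inequality $\|x+y\|_\infty^2\le2\|x\|_\infty^2+2\|y\|_\infty^2$ give
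\[
r_n^2\int_K z^2\,d\mu=\int_K(x_n-y_n)^2\,d\mu\le 2\|x_n\|_\mu^2+2\|y_n\|_\mu^2-\|x_n+y_n\|_\mu^2\longrightarrow0.
\]
By strict positivity $\int_K z^2\,d\mu>0$. Hence $r_n\to0$ and $\|x_n-y_n\|_\mu\to0$.

It remains to prove $(1)\Rightarrow(2)$. Section~\ref{chords} puts the URED condition in the form that we need, and Section~\ref{measures} constructs the measure.

\section{Chords in URED spaces}\label{chords}

Definition~\ref{defURED} concerns segments whose endpoints are on the unit sphere. To apply it to segments inside the unit ball, we prolong them to chords. Reformulations of this type are well known, cf.\ \cite{DJS}.

\begin{lem}\label{chordlemma}
Let $X$ be a space with a URED norm. Suppose that $z,u_n\in X$ and $\varphi_n\in X^*$ satisfy
\[
\|u_n\pm z\|\le1,\qquad \|\varphi_n\|\le1,\qquad \varphi_n(z)=0
\]
for all $n$, and that $\varphi_n(u_n)\to1$. Then $z=0$.
\end{lem}

\begin{proof}
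Assume that $z\neq0$. The continuous function $t\mapsto\|u_n+tz\|$ is at most $1$ at $t=\pm1$ and tends to infinity as $|t|\to\infty$. So there are $s_n\ge1$ and $t_n\le-1$ such that $x_n=u_n+s_nz$ and $y_n=u_n+t_nz$ are unit vectors. Since $\varphi_n(z)=0$,
\[
1\ge\Big\|\frac{x_n+y_n}{2}\Big\|\ge\varphi_n\Big(\frac{x_n+y_n}{2}\Big)=\varphi_n(u_n)\longrightarrow1.
\]
But $x_n-y_n=(s_n-t_n)z$ has norm at least $2\|z\|$ for every $n$, contrary to Definition~\ref{defURED}.
\end{proof}

\section{Norming measures}\label{measures}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem~\ref{main}]
Let $\|\cdot\|$ be an equivalent URED norm on $C(K)$. After multiplying it by a positive constant, we may assume that
\begin{equation}\label{normalization}
\sup\{\|g\| : \|g\|_\infty\le1\}=1.
\end{equation}
Choose $g_n\in C(K)$ with $\|g_n\|_\infty\le1$ and $\|g_n\|\to1$. By the Hahn--Banach theorem there are linear functionals $\varphi_n$ with
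\[
\varphi_n(g_n)=\|g_n\|\qquad\text{and}\qquad|\varphi_n(g)|\le\|g\|\le\|g\|_\infty\quad\text{for all }g\in C(K).
\]
By the Riesz representation theorem, $\varphi_n$ is integration against a signed Radon measure $\mu_n$ whose variation satisfies $|\mu_n|(K)\le1$. We claim that the finite measure
\[
\mu=\sum_{n=1}^\infty2^{-n}|\mu_n|
\]
is strictly positive.

Suppose that $\mu(G)=0$ for some nonempty open set $G$. Urysohn's lemma gives a nonzero continuous function $f:K\to[0,1]$ that vanishes outside $G$. Put $u_n=(1-f)g_n$. At every point of $K$ we have
\[
|u_n\pm f|\le(1-f)+f=1,
\]
so $\|u_n\pm f\|\le1$ by \eqref{normalization}. Both $f$ and $fg_n$ vanish outside $G$, and $|\mu_n|(G)=0$. Therefore
\[
\varphi_n(f)=0\qquad\text{and}\qquad\varphi_n(u_n)=\varphi_n(g_n)=\|g_n\|\longrightarrow1.
\]
Lemma~\ref{chordlemma}, applied in $(C(K),\|\cdot\|)$ with $z=f$, gives $f=0$, a contradiction.
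\end{proof}

\end{document}
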